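# Maximal Subgraph Enumeration by Reattaching One Vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conte, Grossi, Marino, Uno and Versari used proximity search to obtain polynomial delay for fourteen maximal listing problems. We give a simpler proof of their main theorem, with all its delay and space bounds. The algorithm detaches one vertex from a solution and attaches it again in a few prescribed ways. An induction on the number of vertices shows that every feasible subgraph lies in an output solution. A single lemma handles induced, connected induced and edge-induced subgraphs together, and reduces eleven of the problems to four elementary facts. The other three are treated directly. Six of the fourteen delay bounds come out smaller.

## 1 Introduction

A maximal listing problem asks for all inclusion-maximal subgraphs of a graph that have a given property. These *solutions* may be exponentially many, so an algorithm is judged by its *delay*, the longest wait for the next output.

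Conte, Grossi, Marino, Uno and Versari [6], extending [7], proved polynomial delay for a range of such problems. We reprove their main theorem in the following form.

**Theorem 1.** *Let $k\ge1$ be a constant. Each problem below can be solved by proximity search, with the delay in the last column and $O(\mathcal Nn)$ space, where $\mathcal N$ is the number of solutions.*

| Maximal subgraphs | Delay in [6] | Repairs $r$ | Time $t$ | Delay $rt$ |
|---|---|---|---|---|
| induced bipartite | $n(m+n\alpha(n))$ | $n$ | $m$ | $mn$ |
| connected induced bipartite | $mn$ | $n$ | $m$ | $mn$ |
| edge-induced bipartite | $m^3$ | $n$ | $m^2$ | $m^2n$ |
| induced $k$-degenerate | $mn^{k+2}$ | $mn^{k-1}$ | $mn$ | $m^2n^k$ |
| edge-induced $k$-degenerate | $m^3n^{k-1}$ | $mn^{k-1}$ | $m^2$ | $m^3n^{k-1}$ |
| induced trees | $m^2$ | $m$ | $m$ | $m^2$ |
| induced chordal | $m^2n$ | $m$ | $mn$ | $m^2n$ |
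| connected induced chordal | $m^2n$ | $m$ | $mn$ | $m^2n$ |
| edge-induced chordal | $m^4n$ | $m$ | $m^3$ | $m^4$ |
| connected induced acyclic | $mn^2$ | $n$ | $mn$ | $mn^2$ |
| connected edge-induced acyclic | $m^3$ | $n$ | $m^2$ | $m^2n$ |
| induced proper interval | $m^2n^3$ | $mn^2$ | $mn$ | $m^2n^3$ |
| connected induced proper interval | $mn^3$ | $mn$ | $m$ | $m^2n$ |
| connected obstacle-free convex hulls | $n^4$ | $n^2$ | $n^2$ | $n^4$ |

All entries are $O(\cdot)$ bounds. The input has $n$ vertices and $m$ edges, $\alpha$ is the inverse Ackermann function, and the acyclic problems concern digraphs. For convex hulls, $n$ also counts the obstacles. The columns $r$ and $t$ are explained in Section 3. Each delay in the last column is at most the corresponding one in [6]. We do not address the separate polynomial-space theorem of that paper.

The proof in [6] gives each target solution a canonical order and shows that the algorithm recovers longer and longer prefixes of it. The order and the argument are adapted to each variant of a problem. In particular, the edge-induced variants need orders on edges and neighboring functions of their own.

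Here we only need to name one vertex of the target that can be put back, and the same vertex serves all variants. The first eleven rows then follow from four facts:

- A connected bipartite graph has a unique bipartition.
- A $k$-degenerate graph has a vertex of degree at most $k$.
- A chordal graph has a simplicial vertex.
- A connected acyclic digraph has a source or sink that is not a cut vertex.

### 1.1 Related Work

Generating solutions by inserting an element into a known one goes back to Tsukiyama et al. [15] and Lawler et al. [9]. Cohen, Kimelfeld and Sagiv [5] extended the idea to connected properties. Schwikowski and Speckenmeyer [13] listed minimal feedback vertex and arc sets by traversing a graph of solutions. Our acyclic rule follows their idea, and the $O(m^2n)$ bound in the edge-induced acyclic row is their bound for feedback arc sets.

The closest work is [6, 7]. Our induction is the progress argument of those papers, read from the last vertex backwards. For induced subgraphs, our repairs in Sections 5–8 are essentially theirs, and the line argument in Section 10 comes from their "shadows". The simplification lies in deriving all variants from one vertex operation (Lemma 5). We also replace their union-find completion, their layered order of acyclic digraphs, their placement of unit intervals and their recursive subdivision into shadows.

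Cao [4] relaxed the progress condition and gave reductions from induced to connected induced problems for some classes. Brosse et al. [2, 3] applied proximity search to further classes and obtained polynomial space under weaker hypotheses. We use none of these enumeration results. We cite only classical facts about chordal graphs, proper interval graphs and planar hulls.

### 1.2 Overview

Section 2 fixes notation, Section 3 gives the algorithm, and Section 4 proves the lemma shared by the variants. Sections 5–10 supply a rule for each problem. Appendix A explains how to store the solutions in $O(\mathcal Nn)$ space.

## 2 Preliminaries

The input $G$ is a simple graph, or a digraph that may have opposite arcs. For digraphs, "edge" means arc, and neighbors and connectivity ignore directions. We write $N(v)$ and $d(v)$ for the neighborhood and degree of $v$ in $G$, and $A\subseteq B$ when $A$ is a subgraph of $B$. The empty graph counts as connected.

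As in [6], isolated vertices are set aside, so $n\le 2m$. Section 10 does not need this convention. Space is counted in words, beyond the $O(n+m)$ needed to hold $G$ and work on its subgraphs.

Let $\mathcal P$ be a *hereditary* class, that is, one closed under vertex deletion. It gives three families of *feasible* subgraphs of $G$:

- the *induced* variant: the induced subgraphs in $\mathcal P$;
- the *connected* variant: the connected induced subgraphs in $\mathcal P$;
- the *edge* variant: all subgraphs in $\mathcal P$.

The solutions are the maximal feasible subgraphs. Our classes are closed under adding isolated vertices. Hence solutions of the edge variant are spanning and correspond to maximal edge sets.

A *completion* $\mathrm{comp}(A)$ of a feasible $A$ is any solution containing $A$. It is found greedily, as usual [5, 6].

**Lemma 2.** *Suppose membership in $\mathcal P$ can be tested in $O(m)$ time. Then completion takes $O(mn)$ time in the induced and connected variants. If $\mathcal P$ is closed under edge deletion, it takes $O(m^2)$ time in the edge variant.*

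*Proof.* Try to add each missing vertex once. In the edge variant, add all vertices and try each missing edge once. A rejected element can never be added later, by the closure properties of $\mathcal P$.

In the connected variant, try a vertex only when it has a neighbor in the current subgraph, starting from any vertex if $A$ is empty. The result is maximal, because a larger connected subgraph would contain a rejected neighbor. ∎

If each test of a vertex $u$ takes $O(d(u))$ time, the same procedure takes $O(m)$ time.

## 3 Outline of the search

**Definition 3.** A *repair rule* assigns to every solution $S$ and vertex $v$ of $G$ a list of feasible subgraphs, the *repairs of $S$ at $v$*, with the following property.

> $(\ast)$ Every nonempty feasible $T$ has a vertex $v$ such that $T-v$ is feasible and every solution $S\supseteq T-v$ has a repair at $v$ that contains $T$.

The algorithm keeps a dictionary and a queue, both initially holding one arbitrary solution.

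```
while the queue is not empty:
    remove a solution S from the queue and output it
    for every vertex v and every repair A of S at v:
        if comp(A) is not in the dictionary:
            add it to the dictionary and to the queue
```

**Lemma 4.** *The algorithm outputs every solution exactly once. Suppose each solution has at most $r$ repairs in total, and each repair can be built, completed and looked up in time $t$. Then the delay is $O(rt)$.*

*Proof.* We show by induction on the number of vertices that every feasible $T$ is contained in an output solution. This is clear if $T$ is empty. Otherwise take $v$ as in $(\ast)$. Some output solution $S$ contains $T-v$, so some repair $A$ of $S$ contains $T$, and $\mathrm{comp}(A)$ is output.

If $T$ is a solution, the output solution containing it is $T$ itself. The dictionary prevents repetitions, and one iteration of the main loop separates consecutive outputs. ∎

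Appendix A shows that the dictionary takes $O(\mathcal Nn)$ space and that its cost fits within every value of $t$ in Theorem 1. It remains to give the repair rules.

*Remark.* This algorithm is a proximity search in the sense of [6]. That notion asks for a set-valued proximity to each target solution $S^*$, such that every solution $S\ne S^*$ has a neighbor with larger proximity. Applying $(\ast)$ repeatedly to $S^*$ gives a chain of feasible subgraphs. Take as proximity the vertex set (in the edge variant, the edge set) of the largest member contained in $S$. Some completed repair of $S$ contains the next member. In the edge variant that member has more edges, since $S$ is spanning and does not contain it.

## 4 Repairs from stars

Let $H\subseteq G-v$. A *star* is a set $F$ of edges of $G$ between $v$ and $H$. We write $H+F$ for $H$ with the vertex $v$ and the edges $F$ added.

A *star rule* for $\mathcal P$ gives, for each $v$ and each $H\subseteq G-v$ in $\mathcal P$, a nonempty list of stars $F$ with $H+F\in\mathcal P$. A vertex $v$ of a subgraph $T$ is *good* if, for every such $H$ containing $T-v$, some listed star contains all edges of $T$ at $v$. The vertex of a one-vertex graph is always good, so the applications below consider only larger graphs.

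**Lemma 5.** *Suppose every nonempty connected subgraph of $G$ in $\mathcal P$ has a good vertex. Then the edge and induced variants have repair rules with one repair per star, built from that star in $O(m)$ time. If the good vertex can always be chosen not to be a cut vertex, the same holds for the connected variant.*

*Proof.* Given $S$ and $v$, let $H=S-v$. Each listed star $F$ gives one repair.

- *Edge variant:* take $H+F$.
- *Induced variant:* delete from $H+F$ every vertex of $H$ joined to $v$ by an edge of $G$ outside $F$. What remains is induced in $G$ and belongs to $\mathcal P$.
- *Connected variant:* do the same, and keep the component of $v$.

Let $T$ be nonempty and feasible, and let $v$ be a good vertex of one of its components. In the connected variant, choose $v$ not to be a cut vertex. Then $T-v$ is feasible.

If $S\supseteq T-v$, some listed star $F$ contains all edges of $T$ at $v$, so $T\subseteq H+F$. If $T$ is induced, every edge of $G$ between $v$ and $T-v$ is in $F$, so no vertex of $T$ is deleted. If $T$ is also connected, it lies in the component of $v$. ∎

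## 5 Maximal Bipartite Subgraphs

**Stars.** Fix a 2-coloring of $H$. List two stars, each consisting of all edges from $v$ to one color class. Both keep the graph bipartite, and $r=O(n)$.

**Good vertex.** Let $T$ be connected and bipartite, and let $v$ be a leaf of a spanning tree of $T$. Then $T-v$ is connected, so its bipartition is unique. The neighbors of $v$ in $T$ therefore have a single color in any 2-coloring of any $H\supseteq T-v$. So $v$ is good, and it is not a cut vertex.

**Complexity.** The edge variant has $t=O(m^2)$ by Lemma 2. In the other two variants we obtain $t=O(m)$ by growing one component at a time.

Label the vertices of the current subgraph by component and color. A vertex $u$ can be added exactly when, within each component, its neighbors have one color. This test takes $O(d(u))$ time.

Call one component *active*, and test its untested outside neighbors one by one. When $u$ is accepted, color it opposite to its neighbors in the active component. Then merge $u$ and all other components adjacent to $u$ into the active one, relabeling their vertices and swapping their colors where needed.

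When no untested neighbor remains, the active component can never change again. This finishes the connected variant. In the induced variant, continue with a component that has not been active or, if there is none, with an untested vertex as a new component. Each vertex is tested at most once and enters an active component at most once, so the total time is $O(m)$.

**Theorem 6.** *Maximal induced and connected induced bipartite subgraphs can be listed with delay $O(mn)$, and edge-induced ones with delay $O(m^2n)$.*

## 6 Maximal k-Degenerate Subgraphs

A graph is *$k$-degenerate* if it can be emptied by repeatedly deleting a vertex of degree at most $k$. This can be tested in $O(m)$ time, and the class is closed under taking subgraphs. The 1-degenerate graphs are the forests.

**Stars.** List all stars with at most $k$ edges. In $H+F$ the vertex $v$ can be deleted first, so the graph is $k$-degenerate. We have $r=O(\sum_v d(v)^k)=O(mn^{k-1})$.

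**Good vertex.** Any vertex of degree at most $k$ in $T$ is good. For $k=1$, such a vertex is not a cut vertex.

**Complexity.** Lemma 2 gives $t=O(mn)$ in the induced variant and $t=O(m^2)$ in the edge variant. A vertex can be added to an induced tree exactly when it has one neighbor in the tree, so $t=O(m)$ for trees.

**Theorem 7.** *Maximal induced $k$-degenerate subgraphs can be listed with delay $O(m^2n^k)$, edge-induced ones with delay $O(m^3n^{k-1})$, and maximal induced trees with delay $O(m^2)$.*

The bounds of [6] also hold for $k=0$. The induced variant then has $r=n$ and delay $O(mn^2)$, and the edge variant has only the edgeless solution.

## 7 Maximal Chordal Subgraphs

We use two classical facts [12].

- A graph is chordal exactly when it has a *perfect elimination order*, in which the later neighbors of each vertex form a clique. Such an order can be found, or ruled out, in linear time.
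- If $A\subsetneq B$ are chordal graphs on the same vertices, some edge of $B$ outside $A$ can be added to $A$ preserving chordality. This is Lemma 2 of [12], applied repeatedly.

**Stars.** Fix a perfect elimination order of $H$, and let $K_u$ be the clique formed by $u$ and its later neighbors. For each $u\in N(v)\cap V(H)$, list the star of all edges from $v$ to $K_u$. Also list the empty star. Placing $v$ first in the order shows that $H+F$ is chordal. We have $r=O(m)$.

**Good vertex.** Let $v$ be first in a perfect elimination order of $T$. Its neighbors in $T$ form a clique, so it is not a cut vertex. They are still a clique in any $H\supseteq T-v$. Hence they lie in $K_u$, where $u$ is the earliest of them in the order of $H$, and $v$ is good.

**Complexity.** Lemma 2 gives $t=O(mn)$ in the induced and connected variants. In the edge variant, add single edges while possible. By the second fact the result is maximal. At most $m+1$ rounds of $m$ tests are needed, so $t=O(m^3)$.

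**Theorem 8.** *Maximal induced and connected induced chordal subgraphs can be listed with delay $O(m^2n)$, and edge-induced ones with delay $O(m^4)$.*

## 8 Maximal Connected Directed Acyclic Subgraphs

**Stars.** List the star of all arcs from $v$ to $H$, and the star of all arcs from $H$ to $v$. They make $v$ a source or a sink, so they create no cycle. We have $r=O(n)$.

**Good vertex.** Every source or sink of $T$ is good. To find one that is not a cut vertex, take an end block $B$ of the underlying graph of $T$. It has at least two vertices and contains at most one cut vertex of $T$.

In a topological order of $T$, the first or the last vertex of $B$ is therefore not a cut vertex. All its neighbors lie in $B$, so they all follow it or all precede it. It is a source or a sink.

**Complexity.** Lemma 2 gives $t=O(mn)$ in the connected variant and $t=O(m^2)$ in the edge variant.

The edge variant also solves the connected edge-induced problem. If $G$ is connected, each maximal acyclic subgraph is connected, since adding an arc between two components creates no cycle. So the two problems have the same solutions. If $G$ is not connected, process its components one after another.

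**Theorem 9.** *Maximal connected induced acyclic subgraphs can be listed with delay $O(mn^2)$, and connected edge-induced ones with delay $O(m^2n)$.*

## 9 Maximal Induced Proper Interval Subgraphs

A vertex order is an *umbrella order* if, whenever $x<y<z$ and $xz$ is an edge, so are $xy$ and $yz$. Two vertices are *twins* if they have the same closed neighborhood. Restricting an umbrella order, reversing it, or permuting twins gives another umbrella order.

We use three classical facts; see also the account in [14].

1. A graph is a proper interval graph exactly when it has an umbrella order [10].
2. In a connected proper interval graph, every umbrella order lists each class of twins consecutively. The sequence of classes is unique up to reversal [8, 11].
3. The recognition algorithm of [8] maintains such an order for a connected graph. Given a new vertex with $d\ge1$ neighbors, it takes $O(d)$ time to insert it or to report that the enlarged graph is not a proper interval graph. In particular, an umbrella order of any graph can be found, or ruled out, in linear time.

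### 9.1 The repairs

We identify induced subgraphs with their vertex sets. Given $S$ and $v$, let $H=S-v$. One repair is $(H\setminus N(v))\cup\{v\}$.

For the others, take an umbrella order of $H$ in each of its two directions. For all $b\le c\le w$ such that the interval $[b,w]$ is a clique, define these subsets of $H$:

$$
\begin{aligned}
L&=\{x<b:\ x\notin N(v),\ x\text{ is adjacent to both or neither of }b,c\},\\
M&=[b,c],\\
R&=\{x\in(c,w]:\ x\in N(v)\},\\
Z&=\{x>w:\ x\notin N(v)\cup N(w)\}.
\end{aligned}
$$

The repair is $L\cup M\cup R\cup\{v\}\cup Z$. In the connected variant, use only the last possible $w$ for each $b$, and keep the component of $v$ in every repair.

The set $M$ is needed because vertices can be twins in a subgraph of $H$ without being twins in $H$. The order of $H$ may then place them wrongly for $v$, a case that the argument in the arXiv version of [6] does not treat.

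**Lemma 10.** *These lists form a repair rule for both variants.*

*Proof. Feasibility.* A vertex after $w$ with a neighbor at or before $w$ is adjacent to $w$. Hence $Z$ has no neighbor in the rest of the repair, and it suffices to give an umbrella order of $L\cup M\cup R\cup\{v\}$.

If $x\in L$ has a neighbor in $M$, it is adjacent to $b$, hence to $c$, hence to all of $M$. Since $M\cup R$ is a clique, the vertices of $M$ are twins in $L\cup M\cup R$. Permute them so that the neighbors of $v$ come last. The neighbors of $v$ now form a suffix that is a clique, so appending $v$ gives an umbrella order.

*Property $(\ast)$.* Let $C$ be a component of $T$, and let $v$ be last in an umbrella order of $C$. If $C=\{v\}$, the first repair works. Otherwise the neighbors of $v$ in $C$ form a clique and a suffix of $C-v$. In particular, $C-v$ is connected, and $T-v$ is feasible.

Let $B_1,\dots,B_p$ be the twin classes of $C-v$ in this order, and let $B_i$ be the first one meeting $N(v)$. Then $v$ is adjacent to all vertices of the later classes, and $B_i\cup\dots\cup B_p$ is a clique.

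Suppose $S\supseteq T-v$. By fact 2, one of the two orders of $H$ lists $B_1,\dots,B_p$ in this sequence. In that order, let $b$ and $c$ be the first and last vertices of $B_i$, and let $w$ be the last vertex of $B_p$. Since $b$ and $w$ are equal or adjacent, $[b,w]$ is a clique.

The classes before $B_i$ lie in $L$, the class $B_i$ lies in $M$, and the later classes lie in $R$. A vertex of $T\setminus C$ is adjacent to none of $v,b,c,w$. It is therefore outside $[b,w]$ and lies in $L$ or $Z$. So the repair contains $T$.

If $T$ is connected, then $T\subseteq L\cup M\cup R\cup\{v\}$. Moving $w$ to the last possible position leaves $L$ and $M$ unchanged and can only enlarge $R$. ∎

### 9.2 Running time

For each $v$ there are $O(m)$ pairs $b,c$, since they are equal or adjacent. So $r=O(mn^2)$ in the induced variant and $r=O(mn)$ in the connected variant. Each repair is built in $O(m)$ time.

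In the induced variant, Lemma 2 gives $t=O(mn)$. In the connected variant, insert the vertices of the repair into the structure of fact 3 in breadth-first order. Use the same structure for the tests of the completion, undoing the changes made by a failed insertion. This gives $t=O(m)$.

**Theorem 11.** *Maximal induced proper interval subgraphs can be listed with delay $O(m^2n^3)$, and connected ones with delay $O(m^2n)$.*

## 10 Maximal Connected Obstacle-free Convex Hulls

Here the vertices of $G$ are points in the plane, and some further points are *obstacles*. A set is *free* if its closed convex hull contains no obstacle. A vertex set is feasible if it is free and induces a connected subgraph. We first discard vertices that coincide with obstacles.

Given a solution $S$, a vertex $v$ and a vertex $s\in S-v$, put

$$A_s=\{v\}\cup\{u\in S-v:\ \{v,s,u\}\text{ is free}\}.$$

**Lemma 12.** *The set $A_s$ is free.*

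*Proof.* Suppose an obstacle $x$ lies in its hull. Then $x\ne v$, and $x$ lies on a segment $[v,p]$ with $p\in\operatorname{conv}(A_s-v)$. Let $\ell$ be the line through $v$, $x$ and $p$.

Take $u\in A_s-v$, and suppose the segment $[s,u]$ meets $\ell$ at a point $q$. Both $p$ and $q$ lie in the hull of the free set $S$, so $x\notin[p,q]$. Hence $x\in[v,q]\subseteq\operatorname{conv}\{v,s,u\}$, contrary to $u\in A_s$.

Thus all of $A_s-v$ lies strictly on the same side of $\ell$ as $s$. This contradicts $p\in\ell$. ∎

The repairs of $S$ at $v$ are $\{v\}$ and, for each $s$, the component of $v$ in the subgraph induced by $A_s$. So $r=O(n^2)$.

To check $(\ast)$, let $v$ be a vertex of $T$ that is not a cut vertex, and suppose $S\supseteq T-v$. If $T=\{v\}$, the first repair works. Otherwise $T\subseteq A_s$ for any $s\in T-v$, because subsets of $T$ are free. Being connected, $T$ lies in the component of $v$.

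For the running time, sort all points lexicographically once. The upper and lower hulls of any subset can then be computed in $O(n)$ time [1] and compared with the sorted obstacles in one sweep. So freeness is tested in $O(n)$ time. Building a repair, and completing it as in Lemma 2, take $O(n)$ tests and $O(n+m)$ further time. Hence $t=O(n^2)$.

**Theorem 13.** *Maximal connected obstacle-free convex hulls can be listed with delay $O(n^4)$.*

Theorems 6–9, 11 and 13, with Appendix A and the remark in Section 3, prove Theorem 1.

## 11 Conclusions

All fourteen bounds follow from one induction, whose step puts back a single vertex. For bipartite, degenerate, chordal and acyclic graphs, the step depends only on the edges at that vertex, which is why it serves the induced and edge-induced problems alike. To treat another hereditary class in this way, it is enough to give a short list of stars, a good vertex and a completion procedure.

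## Appendix A: Storing the solutions

We give each solution a code of $O(n)$ words, padded to a fixed length. The codes are kept in a binary trie whose non-branching paths are contracted, and the queue holds pointers to its leaves. This takes $O(\mathcal Nn)$ space. A search or insertion takes time linear in the number of bits of the code.

An induced solution is coded by its $n$-bit characteristic vector, so these operations take $O(n)$ time.

A solution $S$ of an edge variant may have many more than $n$ edges, but maximality gives it a code of $O(n\log n)$ bits. We compute the code by a fixed deterministic procedure, so that it depends only on $S$.

- **Degenerate.** Store the sorted list of its at most $kn$ edges.
- **Bipartite.** Store a 2-coloring. By maximality, $S$ consists of all edges of $G$ between the two colors.
- **Acyclic.** Store a topological order. By maximality, $S$ consists of all forward arcs of $G$.
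- **Chordal.** Store a perfect elimination order and the earliest later neighbor $p(u)$ of each vertex $u$. To decode, go through the order backwards and give $u$ the later neighbors
$$D(u)=N(u)\cap\bigl(\{p(u)\}\cup D(p(u))\bigr),$$
with $D(u)=\emptyset$ if $p(u)$ is undefined. By induction, $D(u)$ is a clique of the decoded graph and contains the later neighbors of $u$ in $S$. The decoded graph is thus a chordal subgraph of $G$ containing $S$, and so it equals $S$.

In each case, encoding, decoding and a trie operation take $O(m^2)$ time, which is within the value of $t$ for every edge variant.
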